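\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\NN{{\mathbf N}}
\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\GG{{\mathbf G}}
\def\one{{\mathbf 1}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Newt}{Newt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
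\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Chains and limits of LCT-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp quantitative form of the Ascending Chain Condition for the LCT-polytopes of $r$ divisors on $n$-dimensional log canonical pairs whose coefficients accumulate at most at $1$. Every chain of such polytopes of full dimension has order type at most $\omega^n$, whatever the value of $r$. For $r\geq 2$, the closure of the set of LCT-polytopes in the Hausdorff metric is homeomorphic to the ordinal $\omega^{\alpha}+1$, where $\alpha=\omega^{n-1}(r-1)+1$. On smooth varieties, we also show that the limit of a convergent sequence $(P_m)$ equals $P_m\cap R$ for all $m\gg0$, where $R$ is a finite intersection of LCT-polyhedra coming from dimension $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

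Let $(X,\Delta)$ be a log canonical pair over $\CC$, and let $D_1,\ldots,D_r$ be nonzero effective $\QQ$-Cartier integral divisors on $X$. Their \emph{LCT-polytope} is
$$\Big\{\lambda\in\RR_+^r\ \Big|\ \Big(X,\Delta+\sum_i\lambda_iD_i\Big)\text{ is log canonical}\Big\}\subseteq[0,1]^r.$$
For $r=1$ it records just the log canonical threshold. The same definition can be made with ideals in place of divisors.

Libgober and Musta\c{t}\u{a} studied these polytopes in \cite{LM}, for ideals on a smooth germ of dimension $n$. They proved that a Hausdorff limit $Q$ of LCT-polytopes $P_m$ is an LCT-polytope, and that $Q=\bigcap_{m\geq m_0}P_m$ for some $m_0$. This implies the Ascending Chain Condition (ACC). Han, Li and Qi \cite{HLQ} later proved ACC for log canonical pairs with coefficients in a DCC set.

Much more is known when $r=1$. The accumulation points of thresholds in dimension $n$ are thresholds in dimension $n-1$, by \cite{dFM}, \cite{Kol} and \cite{dFEM} in the smooth case, and by \cite{HMX2} in general. It follows that the positive thresholds, listed in decreasing order, have order type $\omega^n$, and that one can pass to accumulation points exactly $n$ times. The results of \cite{LM} and \cite{HLQ} give no bound of either kind for $r\geq2$. In this case the number of facets is unbounded, and a facet can shrink to a point in the limit.

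In this paper we find both invariants for every $r$. We allow all log canonical pairs of dimension at most $n$ with coefficients in a fixed set $I\subseteq[0,1]$ that has no accumulation point other than $1$. Our main result attaches to every LCT-polytope $P$ of dimension $r$, and to every $r$-dimensional limit of such polytopes, a vector $h(P)\in\NN^n$ that drops in the lexicographic order whenever $P$ grows. Hence \emph{every chain of such polytopes has order type at most $\omega^n$}. This bound is optimal, and it does not depend on $r$. The proof also shows that a limit $Q$ of LCT-polytopes $P_m$ is a polytope, equal to $\bigcap_{m\geq m_0}P_m$ for some $m_0$, with no smoothness assumption.

By contrast, the depth to which limits can be nested does depend on $r$, and it is infinite as soon as $n,r\geq2$. We show that for $r\geq2$ the closure of the set of LCT-polytopes is homeomorphic to the ordinal
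$$\omega^{\alpha}+1,\qquad\text{where }\alpha=\omega^{n-1}(r-1)+1.$$
The answer is the same for the smaller space considered in \cite{LM}. In that setting we also sharpen the description of limits: we have $Q=P_m\cap R$ for all $m\gg0$, where $R$ is a finite intersection of LCT-polyhedra of ideals in $n-1$ variables. We do not know whether this last statement extends to singular varieties.

The idea of the proof is to study an LCT-polytope from the outside. We cover its complement by convex regions, each defined by the pseudo-effectivity of a log canonical divisor attached to an open subset $U$ of a Fano variety of Picard number one. We show that, along a subsequence, such regions can be made constant by shrinking $U$, without making them meet the interior of the limit polytope. A count of invertible functions shows that shrinking can change the region at most $n$ times.

The passage to Fano varieties follows the method of \cite{MP} and \cite{HMX2}, adapted in \cite{HLQ} to coefficients that are affine functions. Pseudo-effective threshold polytopes were introduced by Han and Li \cite{HL1}, who also studied the accumulation of pseudo-effective thresholds in \cite{HL2}. We rely on the boundedness theorems of \cite{HMX1}, \cite{HMX2} and \cite{Bir}. The regions are introduced in the next section, and their limits are studied in \S3. The results on LCT-polytopes are stated and proved in \S4.

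\section{Basics of pseudo-effective regions}

All varieties are quasi-projective over $\CC$. We also use geometric generic fibers, whose ground fields are isomorphic to $\CC$. We write $\RR_+$ and $\NN$ for the nonnegative reals and integers, $\preceq$ for the componentwise order on $\RR^r$, and $\one=(1,\ldots,1)$.

We fix positive integers $n$ and $r$, and a set $I\subseteq[0,1]$ such that $I\cap[0,1-\epsilon]$ is finite for every $\epsilon>0$. All constants may depend on these data. Let $\cP_{n,r}$ be the set of LCT-polytopes of $r$ divisors as in the Introduction, where $\dim X\leq n$ and the nonzero coefficients of $\Delta$ lie in $I$.

Let $I_+$ be the set of those finite sums of elements of $I$ that are $<1$, including $0$. It has the same finiteness property as $I$. An affine function $b$ on $\RR^r$ is \emph{admissible} if it is the constant $1$, or if
\begin{equation}\label{adm}
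b(\nu)=1-\frac{1-\beta-u\cdot\nu}{q},\qquad\beta\in I_+,\ u\in\NN^r,\ q\in\NN\smallsetminus\{0\}.
\end{equation}
For a positive integer $N$, we call $b$ \emph{$N$-bounded} if $b(\frac1N\one)\leq1-\frac1N$. This forces $q\leq N$, $\beta\leq1-\frac1N$ and $u\cdot\one\leq N$, so there are finitely many such functions. An $N$-bounded function is $N'$-bounded for all $N'\geq N$.

\begin{lemma}\label{sum}
Let $b_1,\ldots,b_k$ be admissible, and let $p$ be a positive integer. If $\sum_jb_j(0)<1$, or if $\sum_jb_j(\lambda)\leq1$ for some $\lambda\in\RR^r_{>0}$, then $1-\frac1p(1-\sum_jb_j)$ is admissible.
\end{lemma}

\begin{proof}
If $\sum_jb_j(0)<1$, then all $b_j$ have the form (\ref{adm}), and we may assume $q_j=1$ for $j\geq2$. We take $q=pq_1$, $\beta=\beta_1+q_1\sum_{j\geq2}\beta_j$ and $u=u_1+q_1\sum_{j\geq2}u_j$. In the remaining case $\sum_jb_j$ is the constant $1$.
\end{proof}

A \emph{marked variety} is a smooth variety $U$ together with a finite sum $B(\nu)=\sum_\Gamma b_\Gamma(\nu)\Gamma$ of prime divisors, with admissible coefficients and simple normal crossings (snc) support. Open subsets and generic fibers are marked by restriction. A \emph{compactification} $(W,G)$ of $U$ consists of a smooth projective variety $W\supseteq U$ such that $S=W\smallsetminus U$ is a divisor, and of the divisor $G=S+\sum_{b_\Gamma\neq0}\Gamma$, which is required to be snc. Here we identify divisors on $U$ with their closures. For $\nu\in\RR_+^r$ we put
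$$\Theta(\nu)=S+\sum_\Gamma\min\{1,b_\Gamma(\nu)\}\,\Gamma,\qquad L(\nu)=K_W+\Theta(\nu).$$
The \emph{pseudo-effective region} of $U$ is
$$\Omega(U)=\{\nu\in\RR_+^r\mid L(\nu)\text{ is pseudo-effective}\}.$$
If $U$ is a point, this is $\RR_+^r$. The coefficients of $\Theta$ are concave and nondecreasing. Hence $\Omega(U)$ is closed and convex, and $\Omega(U)+\RR_+^r=\Omega(U)$. Note that $\Theta(\nu)\leq\Theta(\one)$ for all $\nu$, and that the coefficients of $\Theta(\one)$ lie in a fixed DCC set.

If we pass to a higher model of $W$ and give the exceptional divisors coefficient $1$, then $L(\nu)$ is replaced by its pull-back plus an effective exceptional divisor. Therefore $\Omega(U)$ and the volume of $L(\nu)$ are independent of the compactification, and they do not change when we remove from $U$ a closed subset of codimension at least two. Removing a divisor from $U$ raises its coefficient to $1$, so it can only increase them.

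The next lemma is a form of the subadditivity of the logarithmic Kodaira dimension (compare \cite{Fuj}). We include a direct proof.

\begin{lemma}\label{fiber}
Let $U$ be a marked variety, and $\varphi\colon U\to\GG_m^t$ a dominant morphism. If $F$ is a component of the geometric generic fiber, then $\Omega(U)=\Omega(F)$.
\end{lemma}

\begin{proof}
Choose a compactification such that $\varphi$ extends to $W\to\PP^t$. The inclusion $\Omega(U)\subseteq\Omega(F)$ is clear. Let $\nu\in\Omega(F)$, let $H$ be a hyperplane in $\PP^t$, and let $d=\dim W$.

We first show that $L(\nu)+2d\varphi^*H$ is pseudo-effective. Given an ample $\QQ$-divisor $A$, choose a klt boundary $\Xi\sim_\RR\Theta(\nu)+A$. The components of the geometric generic fiber are conjugate, so $K_W+\Xi$ is big over $\PP^t$. By \cite[Theorem~1.2]{BCHM}, it has a minimal model $\varphi'\colon(W',\Xi')\to\PP^t$. Every $(K_{W'}+\Xi')$-negative extremal ray is spanned by a curve on which this divisor has degree $\geq-2d$, and $\varphi'$ does not contract such a curve. Thus $K_{W'}+\Xi'+2d\varphi'^*H$ is nef, and $L(\nu)+A+2d\varphi^*H$ is pseudo-effective. We then let $A$ go to $0$.

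Now let $U_k$ be a component of the base change of $U$ by the $k$-th power map of $\GG_m^t$, marked by pull-back. Choose a compactification $W_k$ with morphisms $\pi\colon W_k\to W$ and $\varphi_k\colon W_k\to\PP^t$. By the previous paragraph, $L_{W_k}(\nu)+2d\varphi_k^*H$ is pseudo-effective. Since $U_k\to U$ is finite \'etale, the Hurwitz formula gives $\pi_*L_{W_k}(\nu)=\deg(\pi)L(\nu)$. Moreover, $\pi^*\varphi^*H\sim k\varphi_k^*H$. Pushing forward, we see that $L(\nu)+\frac{2d}{k}\varphi^*H$ is pseudo-effective for every $k$. Hence $\nu\in\Omega(U)$.
\end{proof}

A marked variety $U$ is \emph{special} if $L(\one)$ is big, and if $U$ is open in a $\QQ$-factorial projective variety $V$ with $1\leq\dim V\leq n-1$ and $\Cl(V)_\QQ\simeq\QQ$. Its \emph{level} is
$$\lev(U)=\dim U+\dim_\QQ\Cl(U)_\QQ-t(U)\in\{0,\ldots,n\},$$
where $t(U)$ is the maximal number of algebraically independent invertible regular functions on $U$.

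\begin{lemma}\label{level}
Let $U$ be special.
\begin{enumerate}
\item[i)] Every nonempty open subset $U'\subseteq U$ is special, and $\lev(U')\leq\lev(U)$. If the levels are equal, then $\Omega(U')=\Omega(U)$.
\item[ii)] If $\lev(U)\leq1$, then $\Omega(U)=\{\nu\in\RR_+^r\mid b(\nu)\geq1\}$ for some admissible $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\Cl(U)_\QQ=0$ if and only if $V\smallsetminus U$ contains a divisor. Let $t=t(U)$, and choose a dominant morphism $\varphi=(g_1,\ldots,g_t)\colon U\to\GG_m^t$.

In i), only the last assertion needs a proof. Suppose that the levels are equal, so that $t(U')=t$ and the two class groups have the same rank. Let $\Gamma$ be a prime divisor contained in $U\smallsetminus U'$. Then $\Cl(U')_\QQ=0$, hence $\Cl(U)_\QQ=0$, and some multiple of $\Gamma$ is the divisor of a regular function $g$ on $U$. Since $g$ is invertible on $U'$, it is algebraic over $\CC(g_1,\ldots,g_t)$. Hence $\ord_\Gamma$ is nontrivial on this field, that is, $\Gamma$ does not dominate $\GG_m^t$. The generic fibers of $\varphi$ and $\varphi|_{U'}$ therefore agree in codimension one, and we conclude by Lemma~\ref{fiber}.

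For ii), note that if $V\smallsetminus U$ contains no divisor, then $t=0$ and $\lev(U)\geq2$. So $U$ lies in the complement of an ample divisor, and a component $F$ of the geometric generic fiber of $\varphi$ is a point or an affine curve. By computing degrees, we see that $\Omega(F)=\RR_+^r$ unless $F$ is the affine line. In that case $\Omega(F)$ is defined by $\sum_jb_j\geq1$, where the $b_j$ are the coefficients of the marked points. Either $\sum_jb_j(0)\geq1$ and we take $b=1$, or $\sum_jb_j$ is admissible by Lemma~\ref{sum}.
\end{proof}

Let $\cB_1$ consist of the sets $\{\nu\in\RR_+^r\mid b(\nu)\geq1\}$, with $b$ admissible. Apart from $\RR_+^r$, these are the sets defined by
\begin{equation}\label{B1}
\beta+u\cdot\nu\geq1,\qquad\beta\in I_+,\ u\in\NN^r.
\end{equation}
For $2\leq c\leq n$, let $\cB_c$ consist of the members of $\cB_1$ and of all $\Omega(U)$, with $U$ special of level at most $c$. By Lemma~\ref{level}, this description also holds for $c=1$. We put $\cB_0=\emptyset$.

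\begin{proposition}\label{facet}
Let $P\in\cP_{n,r}$ have dimension $r$. Every point of $\RR_{>0}^r\smallsetminus P$ lies in a member of $\cB_n$ that is disjoint from $\Int P$.
\end{proposition}

\begin{proof}
Every such point is $\succeq\lambda$ for some $\lambda\in\RR_{>0}^r$ in the relative interior of a facet of $P$. This facet spans a hyperplane $\Lambda=(\ell=0)$, where $\ell$ is affine and $\ell(0)=-1$. It is enough to find $\Omega\in\cB_n$ with $\lambda\in\Omega\subseteq(\ell\geq0)$. If $\ell$ is a positive multiple of $b-1$ for an admissible $b$, we can take $\Omega$ in $\cB_1$. Assume that this is not the case.

In this proof, a \emph{family} $(Y,B)$ is a normal variety $Y$ together with a divisor $B(\nu)$ having admissible coefficients, such that $K_Y+B(\nu)$ is $\RR$-Cartier for all $\nu$, and $(Y,B(\nu))$ is log canonical for all $\nu\in\Lambda$ near $\lambda$. The log discrepancy of a divisor $E$ over $Y$ is a nonincreasing affine function of $\nu$. If it vanishes at $\lambda$, then it vanishes on $\Lambda$, so it equals $-c_E\ell$ with $c_E\geq0$. In particular, our assumption implies that a coefficient of $B$ with value $1$ at $\lambda$ is constant.

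We say that the family has \emph{type} I if $c_E>0$ for some $E$. Otherwise $(Y,B(\nu))$ is log canonical for all $\nu\in\RR^r$ near $\lambda$. We say that it has \emph{type} II if $Y$ is projective and $K_Y+B(\nu)\equiv\ell(\nu)A$, with $A\not\equiv0$. The data defining $P$ give a family of type I.

Given a family, let $\pi\colon Y'\to Y$ be a $\QQ$-factorial dlt modification of $(Y,B(\lambda))$ (see \cite[\S3.3]{HMX2}). Let $B'(\nu)$ be the strict transform of $B(\nu)$ plus the reduced exceptional divisor. Then
$$K_{Y'}+B'(\nu)=\pi^*(K_Y+B(\nu))-\ell(\nu)D,\qquad D=\sum_{E\text{ exceptional}}c_EE.$$
The nonconstant coefficients of $B'$ are $<1$ at $\lambda$, so $(Y',B'(\nu))$ is dlt for $\nu$ near $\lambda$. Hence $(Y,B)$ has type I if and only if $D\neq0$.

If $D\neq0$, the negativity lemma \cite[Lemma~3.6.2]{BCHM} gives a component $E$ of $D$ that is covered by $\pi$-contracted curves on which $D$ is negative. The coefficients of the different on $E$ have the form $1-\frac1p(1-\sum_jb_j)$, where the $b_j$ are coefficients of $B'$, possibly repeated. They are admissible by Lemma~\ref{sum}. Restricting to a component of a general fiber of $E\to\pi(E)$, we get a family of type II, with $A$ the restriction of $-D$. Thus every family of type I yields a family of type II of smaller dimension.

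Choose a family $(Y,B)$ of type II of minimal dimension. Then $1\leq\dim Y\leq n-1$, and no family of this dimension has type I. After replacing $Y$ by $Y'$, we may assume that $(Y,B(\lambda))$ is $\QQ$-factorial and dlt. Since $A\equiv B(\lambda)-B(0)$, which is effective and nonzero, $K_Y+B(0)\equiv-A$ is not pseudo-effective. We apply \cite[Corollary~1.3.3]{BCHM} to the sum of $K_Y+B(0)$ and a small ample divisor. This gives a birational contraction $Y\dashrightarrow V$ and a Mori fiber space $V\to T$ such that the push-forward $A_V$ is ample over $T$. The contraction is crepant for $\nu\in\Lambda$, so the general fiber carries a family of type II. By minimality, $T$ is a point. Hence $V$ is a $\QQ$-factorial klt Fano variety of Picard number one, and $\Cl(V)_\QQ\simeq\QQ$. Moreover, $(V,B_V(\nu))$ is log canonical for all $\nu$ near $\lambda$.

Let $U$ be the snc locus of $(V,B_V)$, and choose a compactification $W$ that maps to $V$. For $\nu$ near $\lambda$, the divisor $L(\nu)$ is at least the pull-back of $K_V+B_V(\nu)\equiv\ell(\nu)A_V$. Therefore $\lambda\in\Omega(U)$, and $L((1+\epsilon)\lambda)$ is big for $0<\epsilon\ll1$, so $U$ is special. Finally, if $L(\nu)$ is pseudo-effective, then so is $K_V+B_V(\nu)$, hence $\ell(\nu)\geq0$.
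\end{proof}

\section{Limits of pseudo-effective regions}

The goal of this section is the following result. It says that the members of $\cB_c$ can only accumulate inside members of $\cB_{c-1}$.

\begin{theorem}\label{regions}
Let $\Sigma\subseteq\RR_{>0}^r$ be a nonempty open set. Let $(\Omega_m)_{m\geq1}$ be a sequence in $\cB_c$ such that every point of $\Sigma$ lies in $\Omega_m$ for only finitely many $m$. Then there is $\Omega\in\cB_c$, disjoint from $\Sigma$, that contains $\Omega_m$ for infinitely many $m$. If the $\Omega_m$ are pairwise distinct, then $c\geq2$ and we can take $\Omega\in\cB_{c-1}$.
\end{theorem}

We use the following known results. In (A), (B) and (C) the dimension is bounded by $n$.
\begin{enumerate}
\item[(A)] For projective log canonical pairs $(W,\Theta)$ with coefficients in a fixed DCC set and $K_W+\Theta$ big, there is a uniform $\epsilon\in(0,1)$ such that $K_W+(1-\epsilon)\Theta$ is big (\cite[\S7]{HMX2}, \cite[Theorem~8.1]{BZ}).
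\item[(B)] For fixed $\delta>0$, the $\delta$-log canonical Fano varieties form a bounded family \cite[Theorem~1.1]{Bir}.
\item[(C)] For projective snc pairs $(F,G_F)$ with $G_F$ reduced and $K_F+G_F$ big, the volume of $K_F+G_F$ is at least a uniform $v_0>0$. Those pairs for which the volume is at most a given number are log birationally bounded: there is a birational map $F\dashrightarrow Y$, with $(Y,G_Y)$ in a bounded family of projective reduced snc pairs, such that $G_Y$ contains the strict transform of $G_F$ and all divisors on $Y$ exceptional over $F$ (\cite[Theorem~1.3]{HMX2}, \cite[Lemma~2.3.4 and Theorem~3.1]{HMX1}).
\item[(D)] In a projective family of log canonical pairs $(Y_t,\Xi_t)$ that is snc over a smooth connected base, the pseudo-effectivity of $K_{Y_t}+\Xi_t$ is independent of $t$. This is \cite[Theorem~1.8(2)]{HMX1} for rational coefficients; the real case follows by approximating the coefficients from above.
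\item[(E)] Let $F$ and $F_0$ be smooth varieties, with $F_0$ affine, and let $Y\subseteq Y'\subseteq F\times F_0$ be irreducible subvarieties such that $Y'$ dominates $F$. If $M$ is a divisor on $F$ and $D\in|{\rm pr}_1^*M|$, then some $D'\in|{\rm pr}_1^*M|$ does not contain $Y'$ and has $\mult_YD'\geq\mult_YD-\mult_{Y'}D$ (\cite[Proposition~2.3]{EKL}, \cite[Proposition~5.2.13]{Laz}).
\end{enumerate}

Let $W$ be a smooth projective variety, $W\dashrightarrow W'$ a birational contraction, and $W'\to T$ a Mori fiber space whose general fiber is a klt Fano variety. A \emph{test curve} is a general complete intersection curve $C$ of divisors in a very ample linear system $|-pK|$ on a general fiber. Such a curve avoids any given subset of codimension two in $W'$. We may therefore view it as a curve on $W$, or on any higher smooth model. It misses the divisors that are exceptional over $W'$, and $K\cdot C$ is independent of the model.

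We will use three immediate properties. Pseudo-effective divisors are nonnegative on $C$. A prime divisor that is positive on $C$ dominates $T$. Two general points on a general fiber of $W\dashrightarrow T$ are joined by a test curve.

\begin{lemma}\label{curves}
Given $\nu\in\RR_+^r$ and $s\in(0,1)$, there is a positive integer $N$ with the following property. If $U$ is special, with compactification $(W,G)$, and if $(1-s)\nu+s\one\notin\Omega(U)$, then there is a test curve $C$ on $W$ such that
\begin{equation}\label{test}
\Big(L(\nu)+\frac1NG\Big)\cdot C<0\qquad\text{and}\qquad(K_W+G)\cdot C\leq N.
\end{equation}
\end{lemma}

\begin{proof}
There is a uniform $\gamma\in(0,1]$ with $\Theta(\one)\geq\gamma G$. With $\epsilon$ as in (A), the divisor $L(\one)-\epsilon\gamma G$ is big. Put $\delta=s\epsilon\gamma/2$ and
$$\Xi=(1-s)\Theta(\nu)+s\Theta(\one)-\delta G.$$
We have $\delta G\leq\Xi\leq(1-\delta)G$, so $(W,\Xi)$ is $\delta$-log canonical. By concavity $\Xi\leq\Theta((1-s)\nu+s\one)$, so $K_W+\Xi$ is not pseudo-effective. By \cite[Corollary~1.3.3]{BCHM}, some $(K_W+\Xi)$-MMP ends with a Mori fiber space. Its general fiber is a $\delta$-log canonical Fano variety. By (B), there is a test curve $C$ with $-K_W\cdot C$ uniformly bounded. Since $(K_W+\Xi)\cdot C<0$, the number $G\cdot C$ is bounded as well. Finally,
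$$K_W+\Xi=(1-s)L(\nu)+s(L(\one)-\epsilon\gamma G)+\delta G.$$
This gives $((1-s)L(\nu)+\delta G)\cdot C<0$, hence $(L(\nu)+\delta G)\cdot C<0$.
\end{proof}

The next lemma uses the method by which the degree of Fano manifolds was bounded in \cite{Nad}, \cite{Cam} and \cite{KMM}.

\begin{lemma}\label{quotient}
Let $C_1,\ldots,C_k$ be test curves on $W$, with $k\geq1$, associated to the maps $\varphi_j\colon W\dashrightarrow T_j$. There is a dominant rational map $\psi\colon W\dashrightarrow Z$, with irreducible general fibers of dimension $e\geq1$, that factors through every $\varphi_j$ and has the following property. Let $\widetilde W$ be a higher smooth model on which $\psi$ is a morphism, with geometric generic fiber $F$. If $M$ is a Cartier divisor on $\widetilde W$, and $N$ is a positive integer with $M\cdot C_j\leq N$ for all $j$, then $\vol(M|_F)\leq(eN)^e$.
\end{lemma}

\begin{proof}
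For general $x\in W$ we define irreducible subvarieties $Y_i(x)$, starting with $Y_0(x)=\{x\}$. Given $j$, the closure of the union of the fibers of $\varphi_j$ through the general points of $Y_i(x)$ is irreducible and contains $Y_i(x)$. If it is strictly larger for some $j$, we fix such a $j$, independent of $x$, and call it $Y_{i+1}(x)$. The process stops with some $Y(x)=Y_l(x)$, of dimension $e\geq l\geq1$.

By construction, $Y(x)$ contains the fibers of all $\varphi_j$ through its general points. For general $y\in Y(x)$, induction on $i$ gives $Y_i(y)\subseteq Y(x)$. Since $y$ is general in $W$, we have $\dim Y(y)=e$, hence $Y(y)=Y(x)$. The $Y(x)$ are therefore the general fibers of the rational map $x\mapsto[Y(x)]$ to the Chow variety. We take $\psi$ to be this map, with $Z$ the closure of its image.

It is enough to bound the volume on a general fiber $F$. Over an affine open subset $F_0\subseteq F$, the $Y_i(x)$ form irreducible subvarieties
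$$Y_0\subset Y_1\subset\cdots\subset Y_l=F\times F_0,$$
where $Y_0$ is the diagonal. Suppose that $\vol(M|_F)>(eN)^e$. By counting conditions, we find $p>0$ and $D\in|{\rm pr}_1^*(pM|_F)|$ with $\mult_{Y_0}D>peN$. Since $\mult_{Y_l}D=0$, there is $i$ with $\mult_{Y_i}D-\mult_{Y_{i+1}}D>pN$. By (E), some $D'$ in the same linear system has multiplicity $>pN$ along $Y_i$ and does not contain $Y_{i+1}$.

Let $j$ be the index used to define $Y_{i+1}$. Choose a general $x$, a general $y\in Y_i(x)$, and a general $z$ on the fiber of $\varphi_j$ through $y$. Then $z\notin D'_x$, and a test curve $C_j$ through $y$ and $z$ satisfies
$$pN\geq D'_x\cdot C_j\geq\mult_yD'_x>pN,$$
a contradiction.
\end{proof}

We come to the key finiteness statement. Fix a positive integer $N$. Let $U$ be special, with compactification $(W,G)$, and let $C_1,\ldots,C_k$, with $k\geq1$, be test curves such that $(K_W+G)\cdot C_j\leq N$ for all $j$. We call a prime divisor $\Gamma$ on $U$ \emph{negligible} if $\Gamma\cdot C_j=0$ for all $j$, or if $b_\Gamma$ is not $N$-bounded. In the second case $\Gamma$ is a component of $G$. Consider the nonempty open subsets $U'\subseteq U$ such that every prime divisor in $U\smallsetminus U'$ is negligible. One that has minimal level is called a \emph{core} of $U$. By Lemma~\ref{level}, if we remove from a core finitely many negligible divisors and a closed subset of codimension at least two, we get a core with the same region.

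\begin{lemma}\label{finite}
The region of a core belongs to a finite set that depends only on $n$, $r$, $I$ and $N$.
\end{lemma}

\begin{proof}
\emph{Step 1: passing to a fiber of bounded volume.}
Let $\psi\colon W\dashrightarrow Z$ be as in Lemma~\ref{quotient}, and let $g_1,\ldots,g_t$ be a transcendence basis of $\CC(Z)$. The zeros and poles of the $g_i$ dominate no $T_j$, so they are negligible. After shrinking the core $U'$, we may therefore assume that the $g_i$ are invertible on $U'$ and that all coefficients on $U'$ are $N$-bounded. We may also assume that $U'$ has a compactification $(\widetilde W,\widetilde G)$ that maps to both $W$ and $Z$.

The components of $\widetilde G$ that do not come from $G$ are disjoint from all $C_j$. Hence $(K_{\widetilde W}+\widetilde G)\cdot C_j\leq N$. Let $(F,G_F)$ be the geometric generic fiber of $(\widetilde W,\widetilde G)$ over $Z$, and let $U'_F\subseteq F$ be that of $U'$. The divisor $K_F+G_F$ is big, because $U'$ is special. Its volume is at most $(eN)^e$, where $e=\dim F$. By Lemma~\ref{fiber}, we have $\Omega(U')=\Omega(U'_F)$.

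Since $\psi$ factors through $\varphi_j$, the construction of $C_j$ can be carried out over $\overline{\CC(Z)}$. This gives a covering family of curves on $F$, still denoted by $C_j$. Its numerical class is Galois invariant, and it has the same intersection numbers as before with the divisors coming from $\widetilde W$. If a prime divisor $E$ on $U'_F$ satisfies $E\cdot C_j=0$ for all $j$, then so do its conjugates, and their union comes from a negligible divisor on $U'$. Applying Lemma~\ref{fiber} to a smaller core, we see that removing finitely many such unions does not change $\Omega(U'_F)$. By monotonicity, neither does removing finitely many such $E$.

\emph{Step 2: bounding the contracted divisors.}
Let $F\dashrightarrow Y$ and $G_Y$ be given by (C). Finitely many prime divisors on $U'_F$ are contracted on $Y$. We remove those among them that are disjoint from all $C_j$, and denote the result by $U^\circ$. We have $\Omega(U^\circ)=\Omega(U')$. After removing a subset of codimension at least two, we can choose a compactification $(F',G')$ of $U^\circ$ that maps to $F$ and has a morphism $p\colon F'\to Y$. With $M=K_{F'}+G'$, we have
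$$p_*G'\leq G_Y,\qquad M\cdot C_j\leq N,\qquad\vol(M)\geq v_0.$$

Choose a very ample divisor $H$ on $Y$, with $H^e$ bounded, such that $H-G_Y$ and $H-K_Y-G_Y$ are linearly equivalent to effective divisors. For every $a\geq1$, the space $H^0(F',aM)$ embeds in $H^0(Y,aH)$. Let $\tau\in(0,1)$ be rational, and let $a$ be divisible enough. Vanishing to order $\tau a$ along a general member of $|H|$ imposes at most $h^0(aH)-h^0((1-\tau)aH)$ conditions. Therefore
$$\vol(M-\tau p^*H)\geq v_0-e\tau H^e.$$
We fix a uniform $\tau$ for which the right-hand side is positive. Then $p^*G_Y\cdot C_j\leq p^*H\cdot C_j\leq N/\tau$ for all $j$. Every prime divisor $E$ on $U^\circ$ that is contracted on $Y$ meets some $C_j$, hence
\begin{equation}\label{weight}
\ord_E(G_Y)\leq N/\tau.
\end{equation}

\emph{Step 3: passing to a bounded family} (compare \cite[\S5]{HMX1}).
The log canonical places of $(Y,G_Y)$ are the monomial divisorial valuations along the strata, and for these $\ord_E(G_Y)$ is the sum of the weights. Those satisfying (\ref{weight}) thus appear on a model $Y'\to Y$ obtained by a bounded number of blow-ups of strata. Let $G_{Y'}$ be the reduced inverse image of $G_Y$. The snc pair $(Y',G_{Y'})$ is crepant over $(Y,G_Y)$, and it belongs to a bounded family.

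After removing from $U^\circ$ another subset of codimension at least two, we may assume that there is a morphism $p'\colon F'\to Y'$. Let $\Theta(\nu)$ be the boundary on $F'$, and put $\Xi(\nu)=p'_*\Theta(\nu)\leq G_{Y'}$. A $p'$-exceptional prime divisor either has coefficient $1$ in $\Theta(\nu)$, or it meets $U^\circ$. In the second case it satisfies (\ref{weight}), so it is not a log canonical place of $(Y',G_{Y'})$. Its log discrepancy is then at least $1$ for this pair, and hence for $(Y',\Xi(\nu))$. In both cases it has nonnegative coefficient in the exceptional divisor
$$K_{F'}+\Theta(\nu)-p'^*(K_{Y'}+\Xi(\nu)).$$
We conclude that
$$\Omega(U')=\{\nu\in\RR_+^r\mid K_{Y'}+\Xi(\nu)\text{ is pseudo-effective}\}.$$

After stratifying the base and passing to \'etale covers, the pairs $(Y',G_{Y'})$ are fibers of finitely many families as in (D), with labeled boundary components. Every coefficient of $\Xi$ is either $1$ or of the form $\min\{1,b\}$, with $b$ an $N$-bounded function. There are finitely many ways to choose these coefficients, and the lemma follows from (D).
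\end{proof}

\begin{proof}[Proof of Theorem~\ref{regions}]
Only finitely many sets of the form (\ref{B1}) miss a given point of $\RR_{>0}^r$. Hence, if $\Omega_m\in\cB_1$ for infinitely many $m$, then the sequence has a constant subsequence, and we are done. We may thus assume that $c\geq2$ and that $\Omega_m=\Omega(U_m)$, where $U_m$ is special of level at most $c$. We fix a compactification of each $U_m$.

Let $\nu_1,\nu_2,\ldots$ be the rational points of $\Sigma$. Choose $s_j\in(0,1)$ with $(1-s_j)\nu_j+s_j\one\in\Sigma$, and let $N_j$ be given by Lemma~\ref{curves}. We may enlarge these integers so that $N_1\leq N_2\leq\cdots$ and $\nu_j\succeq\frac1{N_j}\one$. After passing to a subsequence, we have for all $j\leq m$ a test curve $C_{m,j}$ that satisfies (\ref{test}) for $U_m$, $\nu_j$ and $N_j$.

For $k\leq m$, let $U_{m,k}$ be a core of $U_m$ with respect to $N_k$ and $C_{m,1},\ldots,C_{m,k}$. Let $j\leq k$. If a divisor in $U_m\smallsetminus U_{m,k}$ meets $C_{m,j}$, then it is a component of $G$ whose coefficient at $\nu_j$ exceeds $1-\frac1{N_k}$. Passing from $U_m$ to $U_{m,k}$ therefore increases $L(\nu_j)\cdot C_{m,j}$ by at most $\frac1{N_k}G\cdot C_{m,j}$. By (\ref{test}), we get
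\begin{equation}\label{miss}
\nu_1,\ldots,\nu_k\notin\Omega(U_{m,k}).
\end{equation}

A divisor that is negligible at stage $k+1$ is negligible at stage $k$. After taking intersections, we may thus assume that $U_{m,1}\subseteq\cdots\subseteq U_{m,m}$. By Lemma~\ref{level}, at most $n$ of the inclusions
$$\Omega(U_{m,1})\supseteq\Omega(U_{m,2})\supseteq\cdots\supseteq\Omega(U_{m,m})$$
are strict. By Lemma~\ref{finite} and a diagonal argument, we may assume that for every $k$ the region $\Omega(U_{m,k})$ is a fixed set $\Omega^{(k)}$ for $m\gg0$. The decreasing sequence $(\Omega^{(k)})_k$ has at most $n$ strict inclusions, so it is constant from some $k_0$ on.

Let $\Omega=\Omega^{(k_0)}\in\cB_c$. It contains $\Omega_m$ for $m\gg0$. By (\ref{miss}), it contains no rational point of $\Sigma$. Since $\Sigma$ is open and $\Omega+\RR_+^r=\Omega$, it is disjoint from $\Sigma$. If the $\Omega_m$ are pairwise distinct, then $\Omega_m\neq\Omega$ for $m\gg0$. In this case Lemma~\ref{level} gives $\lev(U_{m,k_0})\leq c-1$, hence $\Omega\in\cB_{c-1}$.
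\end{proof}

\section{Chains and limits of LCT-polytopes}

Let $\cK=\cK_{n,r}$ be the closure of $\cP_{n,r}$ in the compact space of nonempty closed subsets of $[0,1]^r$, with the Hausdorff metric. Every $Q\in\cK$ is convex, and together with a point $\lambda$ it contains all $\lambda'$ with $0\preceq\lambda'\preceq\lambda$. Hence $Q$ spans a coordinate subspace $\RR^J$, for some $J\subseteq\{1,\ldots,r\}$. We denote by $\cK_J$ the set of those $Q$ that span $\RR^J$. For nonempty $J$, the map $P\mapsto P\cap\RR^J$ is induced by the projection to $\RR^J$. It is therefore continuous, and it takes $\cK_{n,r}$ to $\cK_{n,|J|}$. This reduces questions about $\cK_J$ to the case of full dimension.

Let $\cS$ be the set of polytopes $\LCT(\fra_1,\ldots,\fra_r)$, where the $\fra_i$ are contained in the maximal ideal $\frm$ of $\CC[[x_1,\ldots,x_n]]$. We allow $\fra_i=0$, which imposes the condition $\lambda_i=0$. These polytopes depend uniformly continuously on the ideals in the $\frm$-adic topology, by \cite[Corollary~2.18]{LM} and the equality $\lct(\frm^d)=n/d$. By \cite[Theorem~3.3]{LM}, the space $\cS$ is compact. We have
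\begin{equation}\label{embed}
\tfrac1nP\in\cK\qquad\text{for every }P\in\cS.
\end{equation}
Indeed, by continuity we may assume that the $\fra_i$ are $\frm$-primary, so that they come from the polynomial ring. In this case $\frac1nP$ is the polytope of the divisors of general elements of $\fra_1^n,\ldots,\fra_r^n$, by \cite[Proposition~2.10 and Remark~2.11]{LM}.

\begin{theorem}\label{main}
Every element of $\cK$ is a polytope, which is rational if $I\subset\QQ$. Moreover, the following hold.
\begin{enumerate}
\item[i)] If $(P_m)_{m\geq1}$ converges to $Q$ in $\cK$, then $Q=\bigcap_{m\geq m_0}P_m$ for some $m_0$.
\item[ii)] For every nonempty $J$ there is a map $h=(h_1,\ldots,h_n)\colon\cK_J\to\NN^n$ such that $Q\subsetneq P$ implies $h(P)<h(Q)$ in the lexicographic order.
\item[iii)] Given $Q\in\cK_J$, only finitely many $P\in\cK_J$ satisfy both $Q\subseteq P$ and $h_c(P)=h_c(Q)$ for all $c<n$.
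\end{enumerate}
\end{theorem}

\begin{corollary}\label{chains}
Every chain of $r$-dimensional polytopes in $\cK$, or in $\cS$, is well-ordered by reverse inclusion, with order type at most $\omega^n$. This bound is attained in both spaces, for all $n$ and $r$.
\end{corollary}

\begin{proof}
The bound follows from Theorem~\ref{main} ii) and (\ref{embed}). For the second assertion, take all $\fra_i$ equal to $(x_1^{d_1},\ldots,x_n^{d_n})$, where $d_{j+1}>2d_j^2$ for all $j$. The polytope is defined by $\sum_i\lambda_i\leq\sum_j1/d_j$. These tuples $(d_j)$ have lexicographic order type $\omega^n$, and $\sum_j1/d_j$ is strictly decreasing on them.
\end{proof}

\begin{theorem}\label{topology}
Let $r\geq2$ and $\alpha=\omega^{n-1}(r-1)+1$. Both $\cK$ and $\cS$ are homeomorphic to the ordinal $\omega^\alpha+1$, with the order topology. In both spaces, the $\alpha$-th derived set consists of the single polytope $\{0\}$.
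\end{theorem}

For our last result, let $\cR$ be the set of finite intersections of LCT-polyhedra of $r$ ideals in $\CC[[x_1,\ldots,x_{n-1}]]$. Here we also allow the unit ideal, which imposes no condition on its exponent.

\begin{theorem}\label{smooth}
If $(P_m)_{m\geq1}$ converges to $Q$ in $\cS$, then there is $R\in\cR$ such that $Q=P_m\cap R$ for all $m\gg0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The polytope $\{0\}$ requires no argument. As explained above, we may then assume that $Q$ has dimension $r$. By convexity, if $P_m$ converges to $Q$, then every point of $\Int Q$ lies in $\Int P_m$ for $m\gg0$. Hence Theorem~\ref{regions} applies, with $\Sigma=\Int Q$, to every sequence $\Omega_m\in\cB_n$ such that $\Omega_m\cap\Int P_m=\emptyset$.

Let $\cB_c(Q)$ be the set of members of $\cB_c$ that are disjoint from $\Int Q$. We claim that
\begin{equation}\label{cover}
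\RR_{>0}^r\smallsetminus Q\subseteq\bigcup_{\Omega\in\cB_n(Q)}\Omega.
\end{equation}
Write $Q$ as a limit of polytopes $P_m\in\cP_{n,r}$, and let $\nu\in\RR_{>0}^r\smallsetminus Q$. For $m\gg0$ we have $\nu\notin P_m$, so Proposition~\ref{facet} gives $\Omega_m\in\cB_n(P_m)$ containing $\nu$. By Theorem~\ref{regions}, some member of $\cB_n(Q)$ contains $\nu$, as claimed.

We now prove i). Suppose that $Q\not\subseteq P_m$ for infinitely many $m$. For every large such $m$, the inclusion (\ref{cover}) for $P_m$ gives $\Omega_m\in\cB_n(P_m)$ that meets $\Int Q$. This contradicts Theorem~\ref{regions}. Hence $Q\subseteq\bigcap_{m\geq m_0}P_m$ for some $m_0$, and the reverse inclusion follows from convergence.

Let $\cN_c(Q)$ consist of those members of $\cB_c(Q)$ that are contained in no member of $\cB_{c-1}(Q)$. By the last assertion of Theorem~\ref{regions}, this set is finite. We define
$$h_c(Q)=\#\cN_c(Q).$$
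Every member of $\cB_c(Q)$ is contained in a member of $\cN_1(Q)\cup\cdots\cup\cN_c(Q)$. Let $\cN(Q)=\bigcup_{c\leq n}\cN_c(Q)$. It follows from (\ref{cover}) that $Q$ is the closure of $\RR_{>0}^r\smallsetminus\bigcup_{\Omega\in\cN(Q)}\Omega$. In particular, $\cN(Q)$ determines $Q$.

Suppose that $Q\subseteq P$, and that $\cN_i(P)=\cN_i(Q)$ for all $i<c$. Then every member of $\cB_{c-1}(Q)$ is contained in a member of $\cB_{c-1}(P)$. Since $\cB_c(P)\subseteq\cB_c(Q)$, we deduce that $\cN_c(P)\subseteq\cN_c(Q)$. Applying this to the first $c$ for which these two sets differ gives ii). In the situation of iii), we get $\cN_c(P)=\cN_c(Q)$ for $c<n$ and $\cN_n(P)\subseteq\cN_n(Q)$. This leaves finitely many possibilities for $P$.

For each nonempty $\Omega\in\cN(Q)$, choose a nonconstant affine function $\ell_\Omega$ that is $\leq0$ on $Q$ and $\geq0$ on the convex set $\Omega$. The polyhedron defined in $\RR_+^r$ by the inequalities $\ell_\Omega\leq0$ contains $Q$, and by (\ref{cover}) its interior is contained in $Q$. Hence $Q$ is a polytope.

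Finally, suppose that $I\subset\QQ$. If $w$ is a vector of positive integers, then $\max\{t\mid tw\in Q\}$ is a limit of log canonical thresholds of integral divisors $\sum_iw_iD_i$. Such a limit is rational by \cite[Theorem~1.11]{HMX2}. The rational points are therefore dense in every facet of $Q$, so $Q$ is rational.
\end{proof}

The lower bound in Theorem~\ref{topology} comes from monomial ideals. For a proper monomial ideal $\frb$ in $n$ variables, possibly zero, put $\sigma(\frb)=\LCT((x_1),\frb)$. We define decreasing sets $\cM_n^\eta$, indexed by ordinals $\eta$. The set $\cM_n^0$ consists of all such ideals. An ideal $\frb\in\cM_n^\eta$ lies in $\cM_n^{\eta+1}$ if it is an $\frm$-adic limit of ideals $\frb_j\in\cM_n^\eta$ with $\sigma(\frb_j)\neq\sigma(\frb)$. At limit ordinals we take intersections.

\begin{lemma}\label{monomial}
The zero ideal lies in $\cM_n^{\omega^{n-1}}$.
\end{lemma}

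\begin{proof}
Let $\Newt(\frb)$ be the Newton polyhedron of $\frb$, which is empty if $\frb=0$. Let $0\leq s\leq t$, with $t>0$. By Howald's formula \cite[Example~2.7]{LM}, we have $(1-\frac st,\frac1t)\in\sigma(\frb)$ if and only if $(s,t,\ldots,t)\in\Newt(\frb)$. Denote by $D(\frb)$ the set of pairs $(s,t)$ for which this holds. Then $D(\frb)$ and $\sigma(\frb)$ determine each other.

We argue by induction on $n$. For $n=1$ we use the ideals $(x_1^d)$. For $n\geq2$, denote the variables by $x,y_1,\ldots,y_{n-1}$, and put $z=y_1\cdots y_{n-1}$. It is enough to show, by induction on $k\geq0$, that every proper monomial ideal contained in $(x^{2k})$ lies in $\cM_n^{\omega^{n-2}k}$. This is trivial for $k=0$. Assume it for $k$, and let $\frc\subseteq(x^{2k+2})$ be a monomial ideal. For $d\geq2k+2$ and a proper monomial ideal $\frb$ in $y_1,\ldots,y_{n-1}$, put
$$\frc_d(\frb)=\frc+(x^{2k+1}y_1z^d)+x^{2k}z^{2d+2}\frb.$$

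Let $A_1=\Newt(y_1z^d)$ and $A_0=\Newt(z^{2d+2}\frb)$, both in $\RR^{n-1}$. Since $A_0\subseteq2A_1$, a segment joining $\{2k\}\times A_0$ to a point of $\RR_+^n$ with first coordinate $\geq2k+2$ passes through $\{2k+1\}\times A_1$. Hence, for $0\leq\theta<1$, the slice of $\Newt(\frc_d(\frb))$ with first coordinate $2k+\theta$ is $\theta A_1+(1-\theta)A_0$. Given $0\leq s\leq t$ with $t>0$, define $\theta$ by $\theta/(1-\theta)=t-s$. The description of the slice gives
$$(s,t)\in D(\frb)\iff\big(2k+\theta,\ \theta d+(1-\theta)(2d+2+t)\big)\in D(\frc_d(\frb)).$$
Thus $\sigma(\frc_d(\frb))$ determines $\sigma(\frb)$.

The ideal $\frc_d(\frb)$ depends continuously on $\frb$, and it is contained in $(x^{2k})$. Transfinite induction on $\eta$ now shows that $\frb\in\cM_{n-1}^\eta$ implies $\frc_d(\frb)\in\cM_n^{\omega^{n-2}k+\eta}$. In particular, $\frc_d(0)\in\cM_n^{\omega^{n-2}(k+1)}$. As $d$ goes to infinity, $\frc_d(0)$ converges to $\frc$. Moreover, $(2k+1,d+1)$ lies in $D(\frc_d(0))$ but not in $D(\frc)$. Hence $\frc\in\cM_n^{\omega^{n-2}(k+1)}$.
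\end{proof}

\begin{proof}[Proof of Theorem~\ref{topology}]
We write $\cK^{(\eta)}$ for the $\eta$-th derived set. The \emph{rank} of a point is the largest $\eta$ such that the point lies in the $\eta$-th derived set. By the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, a compact metric space whose $\alpha$-th derived set is a point is homeomorphic to $\omega^\alpha+1$. In view of (\ref{embed}), it is enough to show that $\{0\}$ lies in $\cS^{(\alpha)}$, and that $\cK^{(\alpha)}$ contains no other polytope.

Fix $d\geq1$. The polytope $\LCT((x_1^d),\frb_2,\ldots,\frb_r)$ depends continuously on the monomial ideals $\frb_i$, and it determines every $\sigma(\frb_i)$. Suppose that it lies in $\cS^{(\omega^{n-1}j)}$ whenever the last $j$ ideals are zero, as is the case for $j=0$. If in addition $\frb_{r-j}\in\cM_n^\eta$, then it lies in $\cS^{(\omega^{n-1}j+\eta)}$, by induction on $\eta$. Lemma~\ref{monomial} thus allows us to pass from $j$ to $j+1$. For $j=r-1$, we see that the segment $[0,1/d]$ on the first axis lies in $\cS^{(\omega^{n-1}(r-1))}$. Letting $d$ go to infinity gives $\{0\}\in\cS^{(\alpha)}$.

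We turn to the upper bound. For $J\neq\emptyset$ and $Q\in\cK_J$, put
$$f(Q)=\omega^{n-2}h_1(Q)+\omega^{n-3}h_2(Q)+\cdots+h_{n-1}(Q)<\omega^{n-1},$$
with $f=0$ if $n=1$. By Theorem~\ref{main}, every $P\neq Q$ in $\cK_J$ that is close enough to $Q$ contains $Q$ and satisfies $f(P)<f(Q)$. By transfinite induction, $Q$ has rank at most $f(Q)$ in $\cK_J$. Let $\cK_{\leq s}$ be the closed set of polytopes of dimension at most $s$. Each $\cK_J$ with $|J|=s$ is open in $\cK_{\leq s}$. Hence $(\cK_{\leq s})^{(\omega^{n-1})}\subseteq\cK_{\leq s-1}$ for $s\geq1$, and therefore
\begin{equation}\label{derived}
\cK^{(\omega^{n-1}(r-1))}\subseteq(\cK_{\leq2})^{(\omega^{n-1})}\subseteq\cK_{\leq1}.
\end{equation}

Let $\cT$ be the set of numbers $(1-\beta)/u$, with $\beta\in I_+$ and $u$ a positive integer. Its only accumulation point is $0$. By (\ref{derived}), it is enough to show that a segment $Q\in\cK$ of positive length $t\notin\cT$ has rank $<\omega^{n-1}$ in $\cK_{\leq2}$. If $n=1$ there is no such segment, so let $n\geq2$. We may assume that $Q$ lies on the first axis. Choose an open neighborhood $\cU$ of $Q$ in $\cK_{\leq2}$ whose members meet this axis in segments of length $t'>t/2$, with $t'\notin\cT$.

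Let $P\in\cU$ be two-dimensional, say $P\in\cK_{\{1,2\}}$. Let $h_1'(P)$ be the number of members of $\cN_1(P)=\cB_1(P)$ that meet $P$. Such a member is defined by $\beta+u_1\nu_1+u_2\nu_2\geq1$, where the maximum of the left-hand side on $P$ is $1$. At most one member has $u_1=0$. If $u_1\geq1$, then $\beta+u_1t'<1$, because $t'\notin\cT$. This leaves a bounded number of pairs $(\beta,u_1)$. It also forces $\nu_2>0$ wherever the maximum is attained, so that $(\beta,u_1)$ determines $u_2$. Hence there is an integer $N$ such that $h_1'(P)<N$ for all two-dimensional $P\in\cU$.

If $P'\in\cK_{\{1,2\}}$ is close to $P$, then $P\subseteq P'$, and the members of the finite set $\cN_1(P)$ that miss $P$ also miss $P'$. Thus $h_1-h_1'$ is locally constant. We may therefore replace $h_1$ by $h_1'$ in the definition of $f$, and conclude that $P$ has rank $<\omega^{n-2}N$ in $\cU$. It follows that $\cU^{(\omega^{n-2}N)}\subseteq\cK_{\{1\}}$. The rank of $Q$ in $\cK_{\leq2}$ is then at most $\omega^{n-2}N+f(Q)<\omega^{n-1}$, as required.
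\end{proof}

The last proof applies the argument for accumulation points of thresholds from \cite{dFM} and \cite{Kol} to all facets at once.

\begin{proof}[Proof of Theorem~\ref{smooth}]
Write $P_m=\LCT(\fra_1^{(m)},\ldots,\fra_r^{(m)})$. Let $(\fra_1,\ldots,\fra_r)$ be a generic limit of these tuples of ideals, in $K[[x_1,\ldots,x_n]]$, where $K\supseteq\CC$ is algebraically closed. By \cite[Proposition~4.4]{dFEM}, in its version for $r$ sequences, for every $d$ there are infinitely many $m$ such that
\begin{equation}\label{generic}
\LCT(\fra_1+\frm^d,\ldots,\fra_r+\frm^d)=\LCT(\fra_1^{(m)}+\frm^d,\ldots,\fra_r^{(m)}+\frm^d).
\end{equation}
By uniform continuity, $Q=\LCT(\fra_1,\ldots,\fra_r)$.

Take a log resolution of the nonzero $\fra_i$. Let $R\supseteq Q$ be the polyhedron in $\RR_+^r$ defined by the equations $\lambda_i=0$ for those $i$ with $\fra_i=0$, and by the inequalities coming from the divisors whose center is not the closed point. It is the intersection of the LCT-polyhedra of the $\fra_i$ in the completed local rings at finitely many nonclosed points. These are rings of power series in at most $n-1$ variables over extensions of $\CC$. Extending the field and adding variables does not change the polyhedra. Hence $R\in\cR$ by \cite[Remarks~3.1 and 3.2]{LM}.

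If $d\gg0$, then $\ord_E(\fra_i+\frm^d)=\ord_E(\fra_i)$ for every nonzero $\fra_i$ and every divisor $E$ on the resolution that lies over the closed point. The left-hand side of (\ref{generic}) then meets $R$ exactly in $Q$. Therefore $P_m\cap R\subseteq Q$ for infinitely many $m$.

It remains to find one $R$ that works for all large $m$. Since $\cR$ is countable and closed under finite intersections, there are $R_1\supseteq R_2\supseteq\cdots\supseteq Q$ in $\cR$ such that every member of $\cR$ containing $Q$ contains some $R_k$. Suppose that no $R_k$ satisfies $P_m\cap R_k\subseteq Q$ for all $m\gg0$. Then we can choose $m_1<m_2<\cdots$ with $P_{m_k}\cap R_k\not\subseteq Q$. This contradicts what we have just proved, applied to the sequence $(P_{m_k})_k$. Hence there is $k$ such that $P_m\cap R_k\subseteq Q$ for $m\gg0$. Equality holds for $m\gg0$ by Theorem~\ref{main} i).
\end{proof}

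\begin{remark}
The assumption on $I$ is needed in Corollary~\ref{chains}, already for $n=r=1$. In this case $\cK$ contains the segments $[0,(1-\beta)/u]$, for all $\beta\in I$ and all positive integers $u$. If $I$ is not a DCC set, then ACC fails. If $I$ contains a strictly increasing sequence with limit $<1$, then there is a chain of order type greater than $\omega$.
\end{remark}

\begin{remark}
Theorems~\ref{main} and \ref{topology} concern the closure $\cK$. For singular varieties we have not shown that its $r$-dimensional elements are themselves LCT-polytopes of pairs of dimension $n$, nor that the analogue of Theorem~\ref{smooth} holds. Theorem~\ref{main} iii) is the substitute that we use. It shows that in a convergent sequence of distinct polytopes of full dimension, with a limit of full dimension, almost all terms are distinguished from the limit by regions of level at most $n-1$.
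\end{remark}

\end{document}
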